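\documentclass[10pt]{amsart}
\usepackage{geometry}
\usepackage[parfill]{parskip}
\usepackage{amssymb, amsthm, amsmath}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newtheorem*{introcovers}{Theorem \ref{thm:covers}}
\newtheorem*{intromain}{Theorem \ref{thm:main}}
\newtheorem*{introade}{Corollary \ref{cor:ade}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\mfs}{\mathfrak{s}}
\newcommand{\spinc}{\mathrm{Spin}^c}
\newcommand{\HFK}{\widehat{HFK}}
\newcommand{\cL}{\mathcal{L}}

\title{A note on cyclic branched covers of toroidal links}
\author{Claude}
\date{Autonomous unpublished manuscript}

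\begin{document}

\begin{abstract}
A link is toroidal if its exterior contains an essential torus. We prove that no cyclic branched cover $\Sigma_n(L)$, $n\geq 2$, of a prime toroidal link in an integer homology sphere is a Heegaard Floer L-space. This is the L-space part of a conjecture of Boyer, Gordon and Hu, who established it for satellite links and for degrees of the form $2^k$ or $3\cdot 2^k$. We deduce it from a lower bound for the distance between the two rational longitudes on an incompressible torus in an L-space. The bound is proved with $d$-invariants and requires no hypothesis on first homology. As a consequence, a nontrivial prime link in the three-sphere with an L-space cyclic branched cover is either hyperbolic or, up to orientation and mirroring, an $ADE$ link.
\end{abstract}

\maketitle

\section{Introduction}

Cyclic branched covers associate a sequence of closed three-manifolds to a link. Let $L$ be an oriented link in an integer homology sphere $W$ and let $n\geq 2$. The homomorphism $H_1(W-L)\to\Z/n$ taking every oriented meridian to $1$ determines an $n$-fold cover of $W$ branched along $L$, which we denote by $\Sigma_n(L)$. We call $L$ \emph{prime} if its exterior is irreducible and every sphere meeting $L$ transversely in two points bounds a ball that meets $L$ in an unknotted arc. We call $L$ \emph{toroidal} if its exterior contains an essential (incompressible and not boundary parallel) torus, and a \emph{satellite} if some such torus has all of $L$ on one side. A toroidal knot is a satellite, but a toroidal link need not be.

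The L-space conjecture \cite{BGW, Juhasz} predicts that three properties of a closed irreducible three-manifold are equivalent: carrying a co-oriented taut foliation, having left-orderable fundamental group, and not being an L-space. The first is known to imply the third. Gordon and Lidman \cite{GL} conjectured that the first two properties hold for all cyclic branched covers of prime satellite knots. Boyer, Gordon and Hu extended this conjecture to prime toroidal links in $S^3$ \cite[Conjecture 2.11]{BGH1}. In particular, they predict that these covers are never L-spaces. Theorem \ref{thm:covers} confirms this prediction.

\begin{introcovers}
Let $L$ be a prime toroidal oriented link in an integer homology sphere. Then $\Sigma_n(L)$ is not an L-space for any $n\geq 2$.
\end{introcovers}

The closest earlier work is \cite{BGH1}. There the statement is proved for satellite links in every degree \cite[Theorem 2.10]{BGH1}, and for general toroidal links when $n=2^k$ or $n=3\cdot 2^k$ \cite[Theorem 2.13]{BGH1}. To our knowledge all other degrees were open, beginning with $n=5$. The main Floer-theoretic input of \cite{BGH1} concerns slopes at distance one from a null-homologous longitude, and in degree five such slopes no longer suffice (see Example \ref{ex:five}). We use their theorem on satellites and prove the remaining case in all degrees. The statements about foliations and orders in their conjecture are not settled here, except for graph links (Corollary \ref{cor:graph}).

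Theorem \ref{thm:covers} is a consequence of a general inequality for toroidal L-spaces. A \emph{knot manifold} is a compact, connected, oriented, irreducible three-manifold whose boundary is an incompressible torus. Rational longitudes, their orders, and the genus of a knot manifold are reviewed in section \ref{sec:prelims}.

\begin{intromain}
Let $Y=M_1\cup M_2$ be an L-space obtained by gluing two knot manifolds. Suppose that $M_i$ has genus $g_i$ and that its rational longitude $\lambda_i$ has order $\ell_i$. Write $\Delta=\Delta(\lambda_1,\lambda_2)$.
\begin{enumerate}
\item If $\ell_1=1$ or $\ell_2=1$, then $\Delta\geq 2$.
\item If $g_1,g_2\geq 1$, then
$\ \ell_1\ell_2\Delta^2\geq 4\big(\lceil g_1/\ell_1\rceil\lceil g_2/\ell_2\rceil+\Delta\big)$.
\end{enumerate}
\end{intromain}

Part (1) follows from \cite[Theorems 1.1 and 1.3]{BGH1}, and the new statement is part (2). When both longitudes are null-homologous it gives $\Delta\geq5$. This agrees with the theorem of Hanselman, Rasmussen and Watson that the smallest order of the first homology of an irreducible toroidal L-space is five \cite{HRW}.

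A related argument appears in work of Moore and Vazquez on band surgery \cite{MV}. They pass to the branched double cover and use a square-free hypothesis on first homology to show that the lifted surgery curve is null-homologous. They then observe that such a knot has very little room in its Floer homology if it relates two L-spaces by a $\pm1$ surgery: its invariant $V_0$ is at most one, and so the spin $d$-invariant changes by at most two. Corollary \ref{cor:twofillings} is a version of this principle for arbitrary knots and slopes. It bounds the genus of any knot manifold in terms of two of its L-space filling slopes.

Rasmussen and Rasmussen \cite{RR} showed that L-space filling slopes are governed by the gaps in the support of the Turaev torsion. If the first homology is torsion-free, the largest gap records the genus. Otherwise the support breaks into cosets of the peripheral subgroup, and only gaps within a single coset are relevant. We use the formula of Ni and Wu \cite{NW} for Alexander gradings as differences of $d$-invariants to show that every coset is centered at the same place. This forces a large gap in one of them.

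\textbf{Applications to the $ADE$ link conjecture.} The \emph{$ADE$ links} are the torus links $T(2,m)$ and the pretzel links $P(-2,2,m)$ for $m\geq2$, together with $P(-2,3,3)$, $P(-2,3,4)$ and $P(-2,3,5)$. Combining Theorem \ref{thm:covers} with the analysis of Seifert links in \cite{BGH2} determines all non-hyperbolic prime links that have an L-space cover.

\begin{introade}
Let $L$ be a nontrivial prime link in $S^3$ that is not hyperbolic. Then $\Sigma_n(L)$ is an L-space for some $n\geq 2$ if and only if $L$ is an $ADE$ link up to orientation and mirroring.
\end{introade}

In particular, the $ADE$ link conjecture of Boileau, Boyer and Gordon \cite[Conjecture 1.7]{BBG} can fail only for a hyperbolic link.

\textbf{Organization.} Section \ref{sec:prelims} fixes notation and proves an elementary lemma about slopes. In section \ref{sec:hf} we recall the results from Heegaard Floer homology that we use and prove Theorem \ref{thm:main}. In section \ref{sec:covers} we lift an essential torus to the branched cover, prove Theorem \ref{thm:covers}, and give the applications.

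\section{Preliminaries}
\label{sec:prelims}

\subsection{Homological preliminaries}
Singular homology is taken with integer coefficients. A \emph{slope} on a torus $T$ is a line in $H_1(T;\Q)$. Every nonzero class in $H_1(T)$ has a slope, and we do not distinguish a slope from a primitive class representing it. The \emph{distance} between slopes is $\Delta(\alpha,\beta)=|\alpha\cdot\beta|$. An \emph{interval} of slopes is the set of rational points in a connected subset of the projective line of $H_1(T;\mathbb{R})$.

Every knot manifold $M$ that we consider lies in a rational homology sphere, so $b_1(M)=1$. Write $H=H_1(M)$ and let $\iota:H_1(\partial M)\to H$ be induced by inclusion. The \emph{rational longitude} $\lambda$ is the unique slope for which $\iota(\lambda)$ has finite order, and we denote this order by $\ell$. A generator $c$ of $H_2(M,\partial M)\cong\Z$ has boundary $\pm\ell\lambda$. Intersection with $c$ defines a surjection $\phi:H\to\Z$, and
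\begin{equation}
\label{eq:phi}
|\phi(\iota(\gamma))|=\ell\,|\gamma\cdot\lambda| \qquad\text{for all } \gamma\in H_1(\partial M).
\end{equation}
The \emph{peripheral subgroup} $B=\iota(H_1(\partial M))$ is isomorphic to $\Z\oplus\Z/\ell$. It is mapped by $\phi$ onto $\ell\Z$, and each fiber of $\phi|_B$ has $\ell$ elements.

\begin{definition}
Let $x$ be the Thurston norm of $c$. The \emph{genus} $g$ of $M$ is defined by $x=2g-2+\ell$.
\end{definition}

A norm-minimizing surface can be chosen with no disks, spheres or inessential boundary curves. Its number of boundary components is then congruent to $\ell$ modulo two, so $g$ is an integer. If $\ell=1$, then $g$ is the Seifert genus, and $g\geq1$ because $x\geq0$.

\subsection{Two intervals of slopes}
The next lemma is the arithmetic behind Theorem \ref{thm:main}.

\begin{lemma}
\label{lem:intervals}
Let $\lambda_1,\lambda_2$ be slopes on a torus $T$ with $\Delta=\Delta(\lambda_1,\lambda_2)>0$. For $i=1,2$, let $\ell_i$ be a positive integer and let $\gamma_i\in H_1(T)$ satisfy $j_i=|\gamma_i\cdot\lambda_i|>0$. Let $I_i$ be an interval of slopes that contains neither $\lambda_i$ nor the slope of any class $\gamma_i+k\ell_i\lambda_i$, $k\in\Z$. If every slope lies in $I_1\cup I_2$, then
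\[
\ell_1\ell_2\Delta^2\geq 4(j_1j_2+\Delta).
\]
\end{lemma}

\begin{proof}
Orient $\lambda_1,\lambda_2$ so that $\lambda_1\cdot\lambda_2=\Delta$, and give $\gamma\in H_1(T)$ the integer coordinates $(\gamma\cdot\lambda_2,\lambda_1\cdot\gamma)$. Then $\lambda_1=(\Delta,0)$ and $\lambda_2=(0,\Delta)$. The determinant of the coordinates of two classes is $\Delta$ times their intersection number, so it is divisible by $\Delta$.

After changing the sign of $\gamma_1$ if necessary, the classes $\gamma_1+k\ell_1\lambda_1$ have second coordinate $j_1$, and their first coordinates form an arithmetic progression with difference $\ell_1\Delta$. This progression omits $0$, because $\lambda_2\notin I_2$ implies $\lambda_2\in I_1$. Hence two of these classes are
\[
(u,j_1)\ \text{ and }\ (-u',j_1),\qquad u,u'>0,\qquad u+u'=\ell_1\Delta.
\]
In the same way there are classes whose slopes are not in $I_2$ of the form
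\[
(j_2,v)\ \text{ and }\ (j_2,-v'),\qquad v,v'>0,\qquad v+v'=\ell_2\Delta.
\]
Parametrize the slopes other than $\lambda_1$ by the ratio of the first coordinate to the second. The interval $I_1$ contains $0$, so it lies in $(-u'/j_1,\,u/j_1)$. It must contain $j_2/v$ and $-j_2/v'$, since $I_2$ does not. Therefore $uv-j_1j_2$ and $u'v'-j_1j_2$ are positive. Both are determinants of pairs of classes, so both are at least $\Delta$. We conclude that
\[
\ell_1\ell_2\Delta^2=(u+u')(v+v')\geq 4\sqrt{uv\,u'v'}\geq 4(j_1j_2+\Delta).\qedhere
\]
\end{proof}

\section{Heegaard Floer invariants and the proof of Theorem \ref{thm:main}}
\label{sec:hf}

\subsection{Heegaard Floer background}
Floer homology is taken with coefficients in $\Z/2$. A rational homology sphere $Z$ is an \emph{L-space} if $\dim\widehat{HF}(Z)=|H_1(Z)|$. In that case $\widehat{HF}(Z,\mfs)$ has dimension one for every $\spinc$ structure $\mfs$, and its absolute grading is the $d$-invariant $d(Z,\mfs)$ \cite{OS}. A knot $K$ in an L-space $Z$ is \emph{Floer simple} if $\dim\HFK(K)=|H_1(Z)|$.

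For a knot manifold $M$, let $\cL(M)$ be the set of slopes $\alpha$ for which the Dehn filling $M(\alpha)$ is an L-space, and let $\cL^\circ(M)$ be its interior. Note that $\lambda\notin\cL(M)$.

\begin{theorem}[Rasmussen--Rasmussen \cite{RR}; see also \cite{HRW}]
\label{thm:RR}
The set $\cL(M)$ is an interval, possibly empty or a single slope. If $\alpha\in\cL^\circ(M)$, then the core of the filling solid torus is a Floer simple knot in $M(\alpha)$.
\end{theorem}

\begin{theorem}[Hanselman--Rasmussen--Watson \cite{HRW}; see {\cite[Theorem 1.1]{BGH1}}]
\label{thm:gluing}
If the union of two knot manifolds $M_1$ and $M_2$ along their boundaries is an L-space, then every slope on the common boundary lies in $\cL^\circ(M_1)$ or in $\cL^\circ(M_2)$.
\end{theorem}

Now fix a slope $\alpha\neq\lambda$, oriented so that $P=\phi(\iota(\alpha))$ is positive. To lighten notation we also write $\alpha$ for $\iota(\alpha)$. Let $Z=M(\alpha)$ and let $K\subset Z$ be the core. The group $\HFK(K)$ splits over relative $\spinc$ structures, which we identify with $H$ by a choice of base point. The $\spinc$ structures on $Z$ then correspond to the cosets of $\langle\alpha\rangle$ in $H$. The Alexander grading is a function $A:H\to\Q$ with $A(h+h')=A(h)+\phi(h')/P$, normalized so that $\HFK(K)$ is symmetric about $A=0$. We use three standard properties.

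\begin{enumerate}
\item[(F1)] Up to sign and multiplication by an element of $H$,
\[
\sum_{h\in H}\chi(\HFK(K,h))\,[h]=(1-[\alpha])\,\tau(M).
\]
Here the Turaev torsion $\tau(M)$ is a formal sum of elements of $H$ on whose support $\phi$ is bounded below. It does not depend on $\alpha$. See \cite[Section 2]{RR}.
\item[(F2)] The largest and smallest Alexander gradings in which $\HFK(K)$ is nonzero are $\pm(x+P)/(2P)$. This is Ni's theorem that knot Floer homology detects the Thurston norm \cite{Ni}, in the form stated in \cite{NW}.
\item[(F3)] Suppose that $K$ is Floer simple. Then the support of $\HFK(K)$ contains exactly one element $h_\mfs$ of each coset $\mfs$, the groups $\HFK(K,h_\mfs)$ have dimension one and the same parity, and for one of the orientations of $K$
\begin{equation}
\label{eq:d}
2A(h_\mfs)=d(Z,\mfs)-d(Z,\mfs+PD[K]).
\end{equation}
\end{enumerate}
Equation \eqref{eq:d} is the formula used by Ni and Wu \cite{NW} to compute the rational genus of Floer simple knots. It holds because a doubly pointed diagram computes $\widehat{HF}(Z)$ with either of its base points. Changing base points shifts the $\spinc$ structure of a generator by $PD[K]$, and shifts its Maslov grading by twice its Alexander grading.

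\subsection{Proof of Theorem \ref{thm:main}}
The main step is to find a large gap in the Turaev torsion within a single coset of the peripheral subgroup. The first paragraph of the proof below is the argument of \cite{RR} relating gaps to slopes.

\begin{proposition}
\label{prop:gap}
Let $M$ be a knot manifold with $b_1(M)=1$ and genus $g\geq1$, whose rational longitude $\lambda$ has order $\ell$. Then there is a class $\gamma\in H_1(\partial M)$ with $|\gamma\cdot\lambda|\geq g/\ell$ such that none of the classes $\gamma+k\ell\lambda$, $k\in\Z$, has its slope in $\cL^\circ(M)$.
\end{proposition}

\begin{proof}
We may assume that $\cL^\circ(M)$ contains a slope $\alpha$. By Theorem \ref{thm:RR} the core $K\subset Z=M(\alpha)$ is Floer simple. Let $R\subset H$ be the support of $\HFK(K)$, with the base point chosen so that $\min\phi(R)=0$. Dividing by $1-[\alpha]$ in (F1) and using (F3), we find that the support of $\tau(M)$ is a translate of
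\[
S=\{h+k\alpha : h\in R,\ k\geq0\}.
\]
Clearly $S+\alpha\subset S$. This property is unaffected by translating $S$, and the same reasoning applies to every slope in $\cL^\circ(M)$. Thus
\begin{equation}
\label{eq:closed}
S+\iota(\beta)\subset S\qquad\text{whenever }\beta\in\cL^\circ(M)\text{ and }\phi(\iota(\beta))>0.
\end{equation}

Choose $h_0\in R$ with $\phi(h_0)=0$, and consider the coset $C=h_0+B$. The quotient $B/\langle\alpha\rangle$ is the subgroup of $H_1(Z)$ generated by $[K]$. Hence the $\spinc$ structures on $Z$ represented by elements of $C$ form one orbit under the addition of $PD[K]$. When we sum \eqref{eq:d} over this orbit the $d$-invariants cancel, and
\[
\sum_{h\in R\cap C}A(h)=0.
\]
By (F2) and our choice of base point, $P\cdot A(h)=\phi(h)-(x+P)/2$. It follows that
\begin{equation}
\label{eq:mean}
\text{the mean value of $\phi$ on $R\cap C$ is }\ \frac{x+P}{2}=g-1+\frac{P+\ell}{2}.
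\end{equation}

We claim that some $h_1\in C$ with $\phi(h_1)\geq g$ does not lie in $S$. Suppose not. Let $m$ be the least multiple of $\ell$ with $m\geq g$, so that $1\leq m\leq g+\ell-1$, and set
\[
R'=\{h\in C: m\leq\phi(h)<m+P\}.
\]
Both $R'$ and $R\cap C$ contain exactly one element of each coset of $\langle\alpha\rangle$ in $C$. Our supposition gives $R'\subset S$. Therefore each element of $R'$ is obtained from the corresponding element of $R\cap C$ by adding a non-negative multiple of $\alpha$. For $h_0$ this multiple is positive, since $\phi(h_0)=0<m$. So the mean of $\phi$ on $R\cap C$ is strictly smaller than its mean on $R'$. On $R'$ the function $\phi$ takes each of the values $m,m+\ell,\dots,m+P-\ell$ exactly $\ell$ times, and its mean is
\[
m+\frac{P-\ell}{2}\leq g-1+\frac{P+\ell}{2}.
\]
This contradicts \eqref{eq:mean} and proves the claim.

Choose $\gamma$ with $\iota(\gamma)=h_1-h_0$. By \eqref{eq:phi} we have $|\gamma\cdot\lambda|=\phi(h_1)/\ell\geq g/\ell$. For $k\in\Z$, write $\gamma+k\ell\lambda=r\beta$ with $\beta$ primitive and $r\geq1$. Since $\iota(\ell\lambda)=0$, we have $r\,\iota(\beta)=h_1-h_0$, and in particular $\phi(\iota(\beta))>0$. If $\beta$ were in $\cL^\circ(M)$, then \eqref{eq:closed} would give $h_1=h_0+r\,\iota(\beta)\in S$, which is false.
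\end{proof}

\begin{theorem}
\label{thm:main}
Let $Y=M_1\cup M_2$ be an L-space obtained by gluing two knot manifolds. Suppose that $M_i$ has genus $g_i$ and that its rational longitude $\lambda_i$ has order $\ell_i$. Write $\Delta=\Delta(\lambda_1,\lambda_2)$.
\begin{enumerate}
\item If $\ell_1=1$ or $\ell_2=1$, then $\Delta\geq 2$.
\item If $g_1,g_2\geq 1$, then
$\ \ell_1\ell_2\Delta^2\geq 4\big(\lceil g_1/\ell_1\rceil\lceil g_2/\ell_2\rceil+\Delta\big)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Because $Y$ is a rational homology sphere, $b_1(M_i)=1$ and $\Delta>0$. By Theorems \ref{thm:RR} and \ref{thm:gluing}, the sets $I_i=\cL^\circ(M_i)$ are intervals that together contain every slope, and $\lambda_i\notin I_i$. When $g_i\geq1$, let $\gamma_i$ be the class given by Proposition \ref{prop:gap} for $M_i$, and put $j_i=|\gamma_i\cdot\lambda_i|$. Then $j_i\geq\lceil g_i/\ell_i\rceil$.

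For (1), suppose that $\ell_2=1$ and $\Delta=1$. Then $g_2\geq1$, and $\lambda_1,\lambda_2$ form a basis. So $\gamma_2+k\lambda_2=\pm j_2\lambda_1$ for some $k$, and $\lambda_1$ lies in neither interval, a contradiction. The case $\ell_1=1$ is symmetric. Part (2) follows by applying Lemma \ref{lem:intervals} to $\gamma_1$ and $\gamma_2$.
\end{proof}

\subsection{Pairs of L-space fillings}
Proposition \ref{prop:gap} also gives the genus bound mentioned in the introduction.

\begin{corollary}
\label{cor:twofillings}
If $M$ is a knot manifold and both $M(\alpha)$ and $M(\beta)$ are L-spaces, then
\[
g\cdot\Delta(\alpha,\beta)\leq\ell^2\,\Delta(\alpha,\lambda)\,\Delta(\beta,\lambda).
\]
\end{corollary}

\begin{proof}
We may assume that $g\geq1$. Choose a basis $(\mu,\lambda)$ and label the slope $p\mu+q\lambda$ by $q/p$. The labels of $\alpha$ and $\beta$ differ by $\Delta(\alpha,\beta)/(\Delta(\alpha,\lambda)\Delta(\beta,\lambda))$. By Theorem \ref{thm:RR}, every slope strictly between them lies in $\cL^\circ(M)$. The slopes excluded by Proposition \ref{prop:gap} form an arithmetic progression with difference $\ell/|\gamma\cdot\lambda|\leq\ell^2/g$, and the inequality follows.
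\end{proof}

For a $\pm1$ surgery between L-spaces along a null-homologous knot, the corollary says that $g\leq1$. This implies the inequality $V_0\leq1$ used in \cite{MV}.

\section{Cyclic branched covers of toroidal links}
\label{sec:covers}

\subsection{Lifting an essential torus}
Throughout this section $L$ is a prime link in an integer homology sphere $W$, and $Y=\Sigma_n(L)$. A torus $T$ in the exterior of $L$ separates $W$ into two integer homology solid tori $X_1$ and $X_2$. We say that $T$ \emph{divides} $L$ if each $X_i$ contains a component of $L$. The first lemma is standard.

\begin{lemma}
\label{lem:essential}
The manifold $Y$ is irreducible. If $T$ is an essential torus that divides $L$, then every disk in $X_i$ whose boundary is essential in $T$ meets $L$ at least twice, and the preimage of $T$ is incompressible in $Y$.
\end{lemma}

\begin{proof}
If $Y$ is reducible, the equivariant sphere theorem \cite{MSY} provides an essential sphere that is equal to or disjoint from each of its translates. Pushing it off itself if necessary, we may assume that its stabilizer preserves its sides. Its image is then a sphere meeting $L$ in zero or two points. Since $L$ is prime, the image bounds a ball that meets $L$ in the empty set or in an unknotted arc. This ball lifts to a union of balls, a contradiction.

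Let $D\subset X_i$ be a disk with $\partial D$ essential in $T$. It meets $L$ because $T$ is incompressible in the exterior. Suppose that it meets $L$ once. Compressing $T$ along $D$ gives a sphere meeting $L$ twice, and one side of this sphere is a ball containing only an unknotted arc of $L$. The side containing $X_{3-i}$ contains a closed component of $L$, so the ball is $X_i$ cut along $D$. Then $X_i$ is a solid torus with core $L\cap X_i$, and $T$ is boundary parallel. This is a contradiction.

Finally, if the preimage of $T$ compresses, the equivariant loop theorem \cite{MY} gives a compressing disk that is equal to or disjoint from each of its translates. The stabilizer of the disk acts on it by rotations. Its image is therefore a disk with essential boundary meeting $L$ at most once, which we have just excluded.
\end{proof}

To estimate genera in the cover we use the existence of equivariant norm-minimizing surfaces. This is proved by the least area or least weight exchange argument, which Edmonds \cite{Edmonds} used for Seifert surfaces of periodic knots.

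\begin{theorem}[\cite{Tollefson}; see also \cite{Hass}]
\label{thm:equivariant}
Suppose that a finite group acts smoothly on a knot manifold $M$, preserving the orientation and a nonzero class $c\in H_2(M,\partial M)$. Then some positive multiple of $c$ is represented by an invariant, properly embedded surface of minimal Thurston norm.
\end{theorem}

Let $l_i\subset T$ be the longitude of $X_i$. Since $W$ is an integer homology sphere, $(l_1,l_2)$ is a basis of $H_1(T)$. Set
\[
w_i=\operatorname{lk}(l_i,L),\qquad d_i=\gcd(n,w_i).
\]
Thus $w_i$ is the algebraic intersection number of $L$ with any surface in $X_i$ whose boundary is homologous to $l_i$ in $T$.

\begin{lemma}
\label{lem:lift}
Suppose that $T$ is an essential torus dividing $L$, and that $Y$ is a rational homology sphere. Then the preimages $M_1$ and $M_2$ of $X_1$ and $X_2$ are knot manifolds. In the notation of Theorem \ref{thm:main}:
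\begin{enumerate}
\item $d_1$ and $d_2$ are coprime, $\ell_i=d_i$, and $\Delta=n/(d_1d_2)$;
\item $2g_i\geq n-d_i$, and equality is possible only if $w_i\in\{0,\pm2\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
A point of $L\cap X_i$ has a single preimage. Hence $M_i$ is connected, and the map $\pi_1(M_i)\to\pi_1(X_i)$ is onto, since loops based at such a point lift to loops. The preimage of $T$ has $\gcd(d_1,d_2)$ components. As $M_1$ and $M_2$ are connected and $b_1(Y)=0$, there is only one. Lemma \ref{lem:essential} now shows that $M_1$ and $M_2$ are knot manifolds.

Surjectivity on fundamental groups implies that the generator of $H^1(X_i)$ pulls back to a generator of $H^1(M_i)\cong\Z$. Dually, the preimage of a surface generating $H_2(X_i,\partial X_i)$ represents a generator $c$ of $H_2(M_i,\partial M_i)$. The boundary of $c$ is the preimage of $l_i$, which consists of $d_i$ coherently oriented parallel curves. These curves therefore have slope $\lambda_i$, and $\ell_i=d_i$. The preimages of $l_1$ and $l_2$ have algebraic intersection number $\pm n$, so $d_1d_2\Delta=n$. This proves (1).

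For (2), let $x=2g_i-2+d_i$ be the Thurston norm of $c$. We must show that $x\geq n-2$, with equality only if $w_i\in\{0,\pm2\}$. The deck group preserves $c$, so Theorem \ref{thm:equivariant} gives an invariant surface representing $kc$ with norm $kx$, for some $k\geq1$. Discard its null-homologous components. Each remaining component is connected and non-separating, so it can be oriented to represent $c$. There are at least $k$ of them, and consequently each has norm exactly $x$.

Let $F$ be one of these components. A deck transformation that preserves $F$ preserves its orientation, so $F$ is transverse to the branch locus. Its image is a connected, oriented, embedded surface $E\subset X_i$ transverse to $L$. If $F$ has $r$ distinct translates, then the preimage of $E$ represents $rc$, so $E$ represents $r$ times a generator. Because $E$ is connected, $r=1$. Thus $F$ is an $n$-fold cyclic cover of $E$, fully branched over the points of $E\cap L$. If there are $b$ such points, then
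\begin{equation}
\label{eq:RH}
x\geq-\chi(F)=(n-1)b-n\chi(E).
\end{equation}
If $\chi(E)\leq-1$, this gives $x\geq n$. Otherwise $E$ is a disk or an annulus. Since $[\partial E]=\pm l_i$, exactly one of its boundary curves is essential in $T$. Capping off the other one, if present, and applying Lemma \ref{lem:essential}, we see that $b\geq2$. Now \eqref{eq:RH} gives $x\geq n-2$, and equality forces $b=2$. In that case $w_i\in\{0,\pm2\}$.
\end{proof}

\subsection{The obstruction to L-space covers}
The case of a torus that does not divide the link is the following theorem.

\begin{theorem}[Boyer--Gordon--Hu {\cite[Theorem 2.10]{BGH1}}]
\label{thm:satellite}
Let $L$ be a prime link in an integer homology sphere. Suppose that the exterior of $L$ contains a knot manifold whose boundary is essential in the exterior. Then $\Sigma_n(L)$ is not an L-space for any $n\geq2$.
\end{theorem}

\begin{theorem}
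\label{thm:covers}
Let $L$ be a prime toroidal oriented link in an integer homology sphere. Then $\Sigma_n(L)$ is not an L-space for any $n\geq 2$.
\end{theorem}

\begin{proof}
Let $T$ be an essential torus in the exterior of $L$. If one side of $T$ is disjoint from $L$, then that side is a knot manifold and Theorem \ref{thm:satellite} applies. So assume that $T$ divides $L$, and suppose that $Y=\Sigma_n(L)$ is an L-space. We use the notation and conclusions of Lemma \ref{lem:lift}.

If $d_1=n$, then $\ell_2=d_2=1$ and $\Delta=1$, contrary to Theorem \ref{thm:main}(1). The same holds with the indices exchanged. Hence $d_i<n$ for $i=1,2$. In particular $w_i\neq0$, and Lemma \ref{lem:lift}(2) gives $g_i\geq1$. Put
\[
n_1=\frac{n}{d_1}=d_2\Delta,\qquad n_2=\frac{n}{d_2}=d_1\Delta,\qquad j_i=\Big\lceil\frac{g_i}{d_i}\Big\rceil.
\]
Lemma \ref{lem:lift}(2) implies that $2j_i\geq n_i-1$. Set $\epsilon_i=1$ if equality holds here, and $\epsilon_i=0$ otherwise. Then $2j_i\geq n_i-\epsilon_i$ in either case. If $\epsilon_i=1$, then equality also holds in Lemma \ref{lem:lift}(2), so $w_i=\pm2$ and $d_i\leq2$. Since $d_1$ and $d_2$ are coprime, we obtain
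\[
\epsilon_1d_1+\epsilon_2d_2\leq3.
\]
Theorem \ref{thm:main}(2) now yields
\begin{align*}
n_1n_2=d_1d_2\Delta^2&\geq4j_1j_2+4\Delta\\
&\geq(n_1-\epsilon_1)(n_2-\epsilon_2)+4\Delta\\
&\geq n_1n_2-(\epsilon_1d_1+\epsilon_2d_2)\Delta+4\Delta\\
&\geq n_1n_2+\Delta.
\end{align*}
This is impossible, because $\Delta>0$.
\end{proof}

\begin{example}
\label{ex:five}
Decompose $S^3$ into two solid tori $X_1$ and $X_2$. Place the Mazur pattern in $X_1$ and the $(2,1)$-cable of the core in $X_2$. The resulting two-component link is prime. Its exterior is the union of a hyperbolic manifold and a cable space, so the Heegaard torus is its only essential torus and it is not a satellite. We have $|w_1|=1$ and $|w_2|=2$.

Take $n=5$. Both lifted longitudes are null-homologous and $\Delta=5$. A slope at distance one from both would project to one of the classes $\pm l_1\pm l_2$. None of these lifts to the cover, since $\pm1\pm2\not\equiv0\pmod 5$. So slopes at distance one give no obstruction. On the other hand, Lemma \ref{lem:lift} gives $g_1\geq3$ and $g_2\geq2$. If $\Sigma_5(L)$ were an L-space, Theorem \ref{thm:main} would imply $25\geq4(6+5)$.
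\end{example}

\subsection{$ADE$ links and graph links}
By Thurston's hyperbolization theorem, a nontrivial prime link in $S^3$ is hyperbolic, is toroidal, or has Seifert fibered exterior.

\begin{corollary}
\label{cor:ade}
Let $L$ be a nontrivial prime link in $S^3$ that is not hyperbolic. Then $\Sigma_n(L)$ is an L-space for some $n\geq 2$ if and only if $L$ is an $ADE$ link up to orientation and mirroring.
\end{corollary}

\begin{proof}
The double branched cover of an $ADE$ link is spherical, and hence an L-space. Conversely, if some $\Sigma_n(L)$ is an L-space, then Theorem \ref{thm:covers} shows that the exterior of $L$ is Seifert fibered. By \cite[Theorem 1.1]{BGH2}, a prime link with Seifert fibered exterior that has an L-space cyclic branched cover is an $ADE$ link up to orientation and mirroring.
\end{proof}

The $ADE$ link conjecture \cite[Conjecture 1.7]{BBG} asserts that a prime, fibered, strongly quasipositive link with an L-space cover $\Sigma_n(L)$ is an $ADE$ link. It is known when the exterior is Seifert fibered \cite[Theorem 1.3]{BGH2}. Theorem \ref{thm:covers} excludes toroidal links, so only hyperbolic links remain.

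For \emph{graph links}, those whose exteriors are graph manifolds, we obtain the whole of \cite[Conjecture 2.11]{BGH1}.

\begin{corollary}
\label{cor:graph}
If $L$ is a prime toroidal graph link in $S^3$ and $n\geq2$, then $\Sigma_n(L)$ carries a co-oriented taut foliation and has left-orderable fundamental group.
\end{corollary}

\begin{proof}
The manifold $\Sigma_n(L)$ is irreducible by Lemma \ref{lem:essential}. It is a Dehn filling of a graph manifold, so it is itself a graph manifold. If its first Betti number is positive, the conclusions hold by \cite{Gabai} and \cite{BRW}. Otherwise they follow from Theorem \ref{thm:covers}, because the L-space conjecture is true for graph manifolds \cite{BC, HRRW}.
\end{proof}

Boyer, Gordon and Hu \cite{BGH2} also study the covers associated with arbitrary epimorphisms $H_1(S^3-L)\to\Z/n$ that are nonzero on every meridian. Theorem \ref{thm:main} applies to the decompositions of these covers as well. However, the estimate \eqref{eq:RH} becomes weaker when the branching indices are smaller than $n$, and our argument does not answer the following question.

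\begin{question}
Can a cyclic branched cover of a prime toroidal link, associated with an arbitrary such epimorphism, be an L-space?
\end{question}

\begin{thebibliography}{HRRW20}

\bibitem[BBG19]{BBG} M.~Boileau, S.~Boyer and C.~McA. Gordon, \emph{Branched covers of quasi-positive links and L-spaces}, J. Topol. \textbf{12} (2019).

\bibitem[BC17]{BC} S.~Boyer and A.~Clay, \emph{Foliations, orders, representations, L-spaces and graph manifolds}, Adv. Math. \textbf{310} (2017).

\bibitem[BGH21]{BGH1} S.~Boyer, C.~McA. Gordon and Y.~Hu, \emph{Slope detection and toroidal $3$-manifolds}, arXiv:2106.14378.

\bibitem[BGH24]{BGH2} S.~Boyer, C.~McA. Gordon and Y.~Hu, \emph{Cyclic branched covers of Seifert links and properties related to the $ADE$ link conjecture}, arXiv:2402.15914.

\bibitem[BGW13]{BGW} S.~Boyer, C.~McA. Gordon and L.~Watson, \emph{On L-spaces and left-orderable fundamental groups}, Math. Ann. \textbf{356} (2013).

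\bibitem[BRW05]{BRW} S.~Boyer, D.~Rolfsen and B.~Wiest, \emph{Orderable 3-manifold groups}, Ann. Inst. Fourier \textbf{55} (2005).

\bibitem[Edm84]{Edmonds} A.~L. Edmonds, \emph{Least area Seifert surfaces and periodic knots}, Topology Appl. \textbf{18} (1984).

\bibitem[Gab83]{Gabai} D.~Gabai, \emph{Foliations and the topology of 3-manifolds}, J. Differential Geom. \textbf{18} (1983).

\bibitem[GL14]{GL} C.~McA. Gordon and T.~Lidman, \emph{Taut foliations, left-orderability, and cyclic branched covers}, Acta Math. Vietnam. \textbf{39} (2014).

\bibitem[Has88]{Hass} J.~Hass, \emph{Surfaces minimizing area in their homology class and group actions on 3-manifolds}, Math. Z. \textbf{199} (1988).

\bibitem[HRRW20]{HRRW} J.~Hanselman, J.~Rasmussen, S.~D. Rasmussen and L.~Watson, \emph{L-spaces, taut foliations, and graph manifolds}, Compos. Math. \textbf{156} (2020).

\bibitem[HRW24]{HRW} J.~Hanselman, J.~Rasmussen and L.~Watson, \emph{Bordered Floer homology for manifolds with torus boundary via immersed curves}, J. Amer. Math. Soc. \textbf{37} (2024).

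\bibitem[Juh15]{Juhasz} A.~Juh\'asz, \emph{A survey of Heegaard Floer homology}, in New ideas in low dimensional topology, World Scientific, 2015.

\bibitem[MSY82]{MSY} W.~H. Meeks III, L.~Simon and S.-T. Yau, \emph{Embedded minimal surfaces, exotic spheres, and manifolds with positive Ricci curvature}, Ann. of Math. \textbf{116} (1982).

\bibitem[MV20]{MV} A.~H. Moore and M.~Vazquez, \emph{A note on band surgery and the signature of a knot}, Bull. Lond. Math. Soc. \textbf{52} (2020); arXiv:1806.02440.

\bibitem[MY81]{MY} W.~H. Meeks III and S.-T. Yau, \emph{The equivariant Dehn's lemma and loop theorem}, Comment. Math. Helv. \textbf{56} (1981).

\bibitem[Ni09]{Ni} Y.~Ni, \emph{Link Floer homology detects the Thurston norm}, Geom. Topol. \textbf{13} (2009).

\bibitem[NW14]{NW} Y.~Ni and Z.~Wu, \emph{Heegaard Floer correction terms and rational genus bounds}, Adv. Math. \textbf{267} (2014).

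\bibitem[OS03]{OS} P.~Ozsv\'ath and Z.~Szab\'o, \emph{Absolutely graded Floer homologies and intersection forms for four-manifolds with boundary}, Adv. Math. \textbf{173} (2003).

\bibitem[RR17]{RR} J.~Rasmussen and S.~D. Rasmussen, \emph{Floer simple manifolds and L-space intervals}, Adv. Math. \textbf{322} (2017).

\bibitem[Tol93]{Tollefson} J.~L. Tollefson, \emph{Normal surfaces minimizing weight in a homology class}, Topology Appl. \textbf{50} (1993).

\end{thebibliography}

\end{document}
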